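\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio={1:1},scale=0.8]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\epi}{epi}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remark}[lemma]{Remark}

\title[Surface area measure of planar $C$-asymptotic sets]{Surface area measure of planar $C$-asymptotic sets via decreasing rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorem of Semenov and Zhao characterizing the surface area measures of planar convex sets asymptotic to a cone is given a short and elementary proof. The slope of the boundary curve is identified as the decreasing rearrangement of the given measure, suitably weighted. Necessity, existence, uniqueness, and a formula for the solution are all read off from this observation. Neither approximation nor the Monge--Amp\`ere equation is used.
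\end{abstract}

\maketitle

\section{Introduction}

A cornerstone of the Brunn--Minkowski theory is the solution of the \emph{Minkowski problem}, which describes the measures on the unit sphere that arise as surface area measures of convex bodies; see Schneider \cite[Section 8.2]{SchBook}. For \emph{unbounded} convex sets, the measure may be \emph{infinite}, and the issue becomes how fast it is allowed to grow. In the plane, for sets asymptotic to a given cone, this was settled by Semenov--Zhao \cite{SZ}. The purpose of this paper is to derive their theorem from elementary facts about functions of one variable.

Let $C\subset\R^n$ be a closed convex cone that has interior points and is \emph{pointed}, meaning that it contains no line. Put
\[
 C^\circ=\{w\in\R^n:\langle z,w\rangle\le 0\text{ for all }z\in C\},
 \qquad \Omega=S^{n-1}\cap\Int C^\circ .
\]
For $v\in\Omega$, let $\delta(v)$ be the spherical distance from $v$ to $\partial\Omega$, and for $\alpha>0$ let
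\[
 \omega_\alpha=\{v\in\Omega:\delta(v)>\alpha\}.
\]
Following \cite{SZ}, we call a nonempty closed convex set $K$ a \emph{$C$-pseudo set} if $\lambda K\subset K$ for all $\lambda\ge1$ and its recession cone $\rec K$ equals $C$. Such a set is \emph{$C$-asymptotic} if $\dist(z,\partial C)\to0$ as $|z|\to\infty$ with $z\in\partial K$. The set $K=C$ is allowed. For a Borel set $\eta\subset\Omega$, let $\tau_K(\eta)$ be the set of points of $K$ at which some $v\in\eta$ is an outer normal. The \emph{surface area measure} of $K$ is given by
\[
 S_K(\eta)=\mathcal H^{n-1}(\tau_K(\eta)).
\]

\begin{problem}\label{problem}
Which Borel measures on $\Omega$ are of the form $S_K$ with $K$ a $C$-asymptotic set, and does $S_K$ determine $K$?
\end{problem}

The question goes back to Aleksandrov \cite[pp.~344--345]{Ale}. Chou--Wang \cite{CW} gave a sufficient condition for measures with smooth densities. Schneider \cite{Sch18,Sch21} showed that every finite measure occurs, and that an infinite one must obey a growth restriction near $\partial\Omega$. The answer in dimension $2$ is as follows.

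\begin{theorem}[Semenov--Zhao \cite{SZ}]\label{thm main}
Suppose that $n=2$, and let $\mu$ be any Borel measure on $\Omega$. Then $\mu=S_K$ for some $C$-asymptotic set $K$ if and only if
\begin{equation}\label{eq growth}
 \int_0^{\pi/2}\mu(\omega_\alpha)\,d\alpha<\infty .
\end{equation}
In that case, $K$ is unique.
\end{theorem}

In \cite{SZ}, Problem \ref{problem} is first shown to be equivalent to a Dirichlet problem for a Monge--Amp\`ere equation satisfied by the support function. Existence is then obtained by truncating $\mu$, invoking the solution for finite measures, proving a uniform bound, selecting a convergent subsequence, passing to the limit in the measures, and translating the limit set. Uniqueness comes from the comparison principle, and necessity from a separate projection argument.

More recently, Lu--Zeriahi \cite{LZ} and L\^e \cite[Theorem 1.1(ii)]{Le} solved the Dirichlet problem in every dimension for measures that integrate the distance to the boundary. The former use complex Monge--Amp\`ere theory, and the latter uses truncation and an Aleksandrov--Jerison maximum principle. Together with the equivalence in \cite{SZ}, either result gives the existence and uniqueness in Theorem \ref{thm main}. For $n=2$ the equation is linear, so one could also use the Green function of an interval. Each of these routes still requires the passage between sets and support functions, including the boundary condition.

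We work with the boundary curve instead. With the edges of $C$ as coordinate axes, a $C$-asymptotic set is the region above a convex function $f$ that vanishes at infinity. Up to an explicit weight, $S_K$ is the distribution of the monotone function $-f'$ under Lebesgue measure. A monotone function can be recovered from its distribution, and by the law of sines, \eqref{eq growth} says exactly that the recovered function is integrable at infinity. This is the whole proof. Apart from basic convexity and measure theory, it uses only the arc length formula.

We take no credit for the idea of rebuilding a planar convex curve by arranging its tangent directions in order, which is classical. For closed curves it is carried out with inverse distribution functions in Marckert--Renault \cite{MR}; see also Charon--Pierron \cite{CP}. For planar sets with a given recession cone, Grzybowski--Urba\'nski \cite[Section 4]{GU} record a correspondence, up to translation, with nondecreasing arc length functions. What we add is the choice of a coordinate along an edge of $C$ as the parameter. It turns the asymptotic condition into $f(\infty)=0$, so that convexity, the position of the set, and the growth condition are dealt with at the same time.

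Section \ref{section slope} describes $K$ and $S_K$ in terms of the slope of the boundary. Section \ref{section measure} recalls, with proof, the decreasing rearrangement. Theorem \ref{thm main} is proved in Section \ref{section proof}.

\section{$C$-asymptotic sets and their slope functions}\label{section slope}

From now on, $n=2$. Let $a,b$ be the unit vectors along the edges of $C$, and let $\gamma\in(0,\pi)$ be the angle between them. We write $(x,y)$ for the point $xa+yb$, so that $C=[0,\infty)^2$. Lengths, angles, and inner products remain the Euclidean ones.

In these coordinates, a nonempty closed convex set $K$ is $C$-asymptotic if and only if
\begin{enumerate}
 \item[(A)] $K+C\subset K\subset C$, and
 \item[(B)] $\partial K\cap[\varepsilon,\infty)^2$ is bounded for every $\varepsilon>0$.
\end{enumerate}
Indeed, if $K$ is $C$-pseudo and $z\in K$, then $K$ contains $\{\lambda z:\lambda\ge1\}$, so $z\in\rec K=C$; this gives (A). Conversely, (A) gives $\rec K=C$ and $\lambda z=z+(\lambda-1)z\in K$ for $z\in K$, $\lambda\ge 1$. Finally, (B) restates the asymptotic condition, because $\dist((x,y),\partial C)=\min\{x,y\}\sin\gamma$ on $C$.

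Let $\D$ be the set of nonincreasing, right-continuous functions $p:(0,\infty)\to[0,\infty)$. We call $p\in\D$ a \emph{slope function} if
\begin{equation}\label{eq slope}
 \int_0^\infty\min\{1,p(x)\}\,dx<\infty .
\end{equation}
This is the same as $\int_1^\infty p<\infty$, since either condition forces $p(x)\le1$ for large $x$. Hence the formulas
\[
 f(x)=\int_x^\infty p(t)\,dt,\qquad p=-f'_+
\]
give a bijection between slope functions $p$ and convex functions $f:(0,\infty)\to[0,\infty)$ that tend to $0$ at infinity. For such a pair, set
\[
 K_p=\cl(\epi f),\qquad\text{where }\epi f=\{(x,y):x>0,\ y\ge f(x)\}.
\]

\begin{lemma}\label{lemma graph}
The $C$-asymptotic sets are exactly the sets $K_p$, where $p$ is a slope function.
\end{lemma}

\begin{proof}
Since $f$ is convex, nonnegative, and nonincreasing, $K_p$ is convex and satisfies (A). Since $f$ is continuous, a point of $\partial K_p\cap[\varepsilon,\infty)^2$ has the form $(x,f(x))$. Here $f(x)\le f(\varepsilon)$, and $x$ lies in the bounded set $\{f\ge\varepsilon\}$. Thus (B) holds.

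Conversely, let $K$ satisfy (A) and (B), and put $f(x)=\inf\{y:(x,y)\in K\}\in[0,\infty]$ for $x>0$. By (A), $f(x)$ is finite for large $x$, and then $(x,f(x))\in\partial K$. By (B), $f(x)\to0$ as $x\to\infty$. In particular, $K$ has points with arbitrarily small second coordinate. As (A) and (B) are symmetric in the coordinates, $K$ also has points with arbitrarily small first coordinate. So, by (A), $f$ is finite on all of $(0,\infty)$. By (A) and the closedness of $K$, the set $K\cap\{x>0\}$ equals $\epi f$ and is dense in $K$. Hence $f$ is convex and $K=K_p$ with $p=-f'_+$.
\end{proof}

Next we label normals by slopes. The arc $\Omega$ consists of the unit vectors $v$ with $\langle a,v\rangle<0$ and $\langle b,v\rangle<0$, and $v\mapsto s=\langle a,v\rangle/\langle b,v\rangle$ is a homeomorphism from $\Omega$ onto $(0,\infty)$. We denote its inverse by $s\mapsto v_s$, and use it to \emph{identify $\Omega$ with $(0,\infty)$}. Note that $\langle (x,y),v_s\rangle$ is a negative multiple of $sx+y$. Put
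\[
 \ell(s)=|a-sb|>0\qquad(s\ge0).
\]
The \emph{distribution} of $p\in\D$ is the Borel measure on $(0,\infty)$ given by
\[
 m_p(\eta)=|\{x>0:p(x)\in\eta\}|,
\]
where the bars denote Lebesgue measure. The set on which $p$ vanishes is not counted.

\begin{lemma}\label{lemma measure}
For every slope function $p$, we have $dS_{K_p}=\ell\,dm_p$.
\end{lemma}

\begin{proof}
Let $\eta\subset(0,\infty)$ be a Borel set. A point belongs to $\tau_{K_p}(\eta)$ if and only if it minimizes $sx+y$ over $K_p$ for some $s\in\eta$. Such a point is the lowest point of $K_p$ with its first coordinate. So it lies on the graph of $f$, with at most one exception on the line $x=0$. For all but countably many $x>0$, the convex function $t\mapsto st+f(t)$ is differentiable at $x$, and then it is minimal at $x$ if and only if $p(x)=s$. Hence, up to a countable set, $\tau_{K_p}(\eta)$ is the image of $p^{-1}(\eta)$ under the curve $x\mapsto xa+f(x)b$. This curve is injective and locally Lipschitz, with speed $\ell(p(x))$ almost everywhere. The arc length formula gives
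\[
 S_{K_p}(\eta)=\int_{p^{-1}(\eta)}\ell(p(x))\,dx=\int_\eta\ell\,dm_p.\qedhere
\]
\end{proof}

\section{A result from measure theory}\label{section measure}

The next lemma is the standard construction of the decreasing rearrangement, or quantile function; compare Bennett--Sharpley \cite[Chapter 2]{BS}. We include the proof because our measures may be infinite.

\begin{lemma}\label{lemma rearrangement}
Let $\nu$ be a Borel measure on $(0,\infty)$ such that $N(s)=\nu((s,\infty))$ is finite for every $s>0$. Then there is exactly one $p\in\D$ with $m_p=\nu$.
\end{lemma}

\begin{proof}
Since $N$ is finite, $m_p=\nu$ holds if and only if $|\{p>s\}|=N(s)$ for all $s>0$. For $p\in\D$, the set $\{p>s\}$ is an open interval starting at $0$, possibly empty. So the requirement is that
\begin{equation}\label{eq inverse}
 p(x)>s\iff x<N(s)\qquad\text{for all }x,s>0 .
\end{equation}
The function $N$ is nonincreasing, right-continuous, and tends to $0$ at infinity. Therefore, for each $x>0$, we have $\{s>0:x<N(s)\}=(0,c_x)$ with $0\le c_x<\infty$. Thus \eqref{eq inverse} holds for exactly one function $p:(0,\infty)\to[0,\infty)$, namely $p(x)=c_x$. This function belongs to $\D$, because $\{p>s\}=(0,N(s))$ for every $s>0$.
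\end{proof}

\section{The Minkowski problem in the plane}\label{section proof}

To a Borel measure $\mu$ on $\Omega=(0,\infty)$ we attach the measure $\nu$ given by
\[
 d\nu=\frac{d\mu}{\ell}.
\]
By Lemmas \ref{lemma graph} and \ref{lemma measure}, the $C$-asymptotic solutions of $S_K=\mu$ are exactly the sets $K_p$ for which $p$ is a slope function with $m_p=\nu$. Also, by the definition of $m_p$,
\begin{equation}\label{eq transfer}
 \int_0^\infty\min\{1,p(x)\}\,dx=\int_{(0,\infty)}\min\{1,s\}\,dm_p(s)\qquad\text{for every }p\in\D .
\end{equation}
It remains to recognize \eqref{eq growth} in the right side. The first step below is the same as in \cite[Lemma 4.1]{SZ}.

\begin{lemma}\label{lemma sines}
Condition \eqref{eq growth} holds if and only if $\int_{(0,\infty)}\min\{1,s\}\,d\nu(s)<\infty$.
\end{lemma}

\begin{proof}
The arc $\Omega$ has length $\pi-\gamma$, so $0<\delta<\pi/2$. By the layer cake formula, which is valid for any measure, the integral in \eqref{eq growth} equals $\int_\Omega\delta\,d\mu$. Since $\frac2\pi\delta\le\sin\delta\le\delta$, it is finite if and only if $\int_\Omega\sin\delta\,d\mu$ is finite.

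Consider the triangle with vertices $o$, $a$, $sb$. The sides meeting at the origin $o$ have lengths $1$ and $s$, they enclose the angle $\gamma$, and their outer unit normals are the endpoints of $\Omega$. The third side has length $\ell(s)$ and inner unit normal $v_s$. Hence the angles at $a$ and $sb$ are the spherical distances from $v_s$ to the endpoints of $\Omega$. The smaller of them is $\delta(v_s)$, and it is opposite the side of length $\min\{1,s\}$. By the law of sines,
\[
 \sin\delta(v_s)=\frac{\min\{1,s\}}{\ell(s)}\,\sin\gamma .
\]
Therefore $\int_\Omega\sin\delta\,d\mu=\sin\gamma\int_{(0,\infty)}\min\{1,s\}\,d\nu(s)$.
\end{proof}

\subsection{Necessity}

Suppose that $\mu=S_K$ for a $C$-asymptotic set $K$. Then $\nu=m_p$ for a slope function $p$. By \eqref{eq slope} and \eqref{eq transfer}, the function $\min\{1,s\}$ is $\nu$-integrable, and Lemma \ref{lemma sines} gives \eqref{eq growth}.

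\subsection{Sufficiency and uniqueness}

Suppose that \eqref{eq growth} holds. By Lemma \ref{lemma sines}, the function $\min\{1,s\}$ is $\nu$-integrable. In particular, $\nu((s,\infty))<\infty$ for every $s>0$. By Lemma \ref{lemma rearrangement}, there is exactly one $p\in\D$ with $m_p=\nu$, and by \eqref{eq transfer} it is a slope function. Hence $K_p$ is a $C$-asymptotic set with surface area measure $\mu$, and it is the only one.

This completes the proof of Theorem \ref{thm main}.\qed

\begin{remark}
The solution is explicit. By \eqref{eq inverse} and the layer cake formula applied to $\int_x^\infty p$, it is the closure of $\{xa+yb:x>0,\ y\ge f(x)\}$, where
\[
 f(x)=\int_0^\infty\max\{N(s)-x,0\}\,ds,\qquad N(s)=\int_{(s,\infty)}\frac{d\mu(t)}{|a-tb|}.
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ale} A. D. Alexandrov, \emph{Convex polyhedra}, Springer, Berlin, 2005.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of operators}, Academic Press, Boston, 1988.

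\bibitem{CP} N. Charon and T. Pierron, \emph{On length measures of planar closed curves and the comparison of convex shapes}, arXiv:2010.13964.

\bibitem{CW} K.-S. Chou and X.-J. Wang, \emph{Minkowski problems for complete noncompact convex hypersurfaces}, Topol. Methods Nonlinear Anal. \textbf{6} (1995), 151--162.

\bibitem{GU} J. Grzybowski and R. Urba\'nski, \emph{Minimal pairs of convex sets which share a recession cone}, arXiv:2012.06536.

\bibitem{Le} N. Q. L\^e, \emph{A variational approach to degenerate Monge--Amp\`ere equations with mixed measures and monotonicity}, arXiv:2603.19114.

\bibitem{LZ} C. H. Lu and A. Zeriahi, \emph{A new approach to the Monge--Amp\`ere eigenvalue problem}, preprint; Theorem 1.5, as reported in \cite{Le}.

\bibitem{MR} J.-F. Marckert and D. Renault, \emph{Compact convex sets of the plane and probability theory}, arXiv:1208.5408.

\bibitem{SchBook} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

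\bibitem{Sch18} R. Schneider, \emph{A Brunn--Minkowski theory for coconvex sets of finite volume}, Adv. Math. \textbf{332} (2018), 199--234.

\bibitem{Sch21} R. Schneider, \emph{Minkowski type theorems for convex sets in cones}, Acta Math. Hungar. \textbf{164} (2021), 282--295.

\bibitem{SZ} V. Semenov and Y. Zhao, \emph{The growth rate of surface area measure for noncompact convex sets with prescribed asymptotic cone}, arXiv:2409.18699.

\end{thebibliography}

\end{document}
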